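# Balanced Designs Are Minimax Optimal for Ranking and Selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to design an experiment whose purpose is to rank $k$ items. Equal allocation has been the standard choice since Bechhofer (1954), and the best decision rule for it is classical. We prove that the design itself is optimal. In the Gaussian linear model, no fixed design and no decision rule can guarantee a higher probability of correct ranking than a balanced design with the same total information. This holds for every $k$, every sample size and every ranking goal, from selecting the best item to ordering all of them. In particular, balanced incomplete block designs and round robins are exactly minimax. We also prove that balance minimizes maximum regret, and that orthogonal designs are minimax for sign recovery in sparse regression. For bounded outcomes and for choice data we obtain the sharp asymptotic constants. All these results follow from one theorem: the minimax probability of identifying one of finitely many Gaussian means is log-concave in their Gram matrix.

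## 1 Introduction

Many experiments are run in order to rank. A variety trial picks the best few crops, a clinical trial picks a treatment, and a tournament orders its players. Before any data are seen, one must decide how often each item is observed and which items are compared with which.

The classical formulation is due to Bechhofer (1954). The items have unknown scores $\theta_1,\dots,\theta_k$, observed with Gaussian noise. A procedure is judged by its smallest probability of a correct ranking over all scores that are separated by prescribed gaps. Alternatively, it is judged by the largest expected shortfall of the selected item (Somerville, 1954), now called maximum regret. Three questions arise. (a) Which decision rule is best for a balanced design? (b) Is a balanced design best for correct ranking, when each competing design may use its own best rule? (c) Is it best for maximum regret?

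Question (a) was settled long ago: one should sort the estimated scores (Bahadur and Goodman, 1952; Hall, 1959; Lehmann, 1966; Eaton, 1967). These arguments rely on permutation symmetry, which an unbalanced design lacks. For such designs, sorting need not be minimax (Gupta and Miescke, 1988), and extra observations can even make it worse (Tong and Wetzell, 1979).

Work related to (b) and (c) has mostly optimized other criteria. Kiefer (1975) showed that balanced designs of maximal trace are optimal for every convex, monotone and permutation-invariant loss defined on information matrices. Glynn and Juneja (2004) optimized a large-deviation exponent. Shah et al. (2016) compared the estimation rates of comparison graphs. For regret, Schlag (2006) and Stoye (2009) gave exact solutions with two treatments. With more treatments, Manski and Tetenov (2016) showed that equal allocation minimizes certain upper bounds on maximum regret. This leaves open whether it minimizes maximum regret itself.

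The closest exact result is the recent proof of the weak simplex conjecture by Mulgund (2026). It bounds the average success probability for Gaussian signals of equal energy. In our terms, it covers selection of the single best item among designs whose information matrix has constant diagonal. This excludes unequal allocations, and without the equal-energy restriction the statement is false (Steiner, 1994). As far as we know, (b) and (c) have remained unanswered for general $k$, even in the one-way layout.

We answer both questions affirmatively. Our first contribution is that the minimax success probability is log-concave in the information matrix, for any finite set of hypotheses. A similar concavity is known for mutual information (Payaró and Palomar, 2009). Our proof combines a fourth-order identity for a smoothed maximum with the $L^2$ method behind the matrix-valued Prékopa theorem of Raufi (2013) and Cordero-Erausquin (2019). Secondly, we use Kiefer's averaging argument to obtain the exact minimax values in (b) and (c). Finally, we extend these conclusions to sparse regression, bounded outcomes and choice data.

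### 1.1 Roadmap

Section 2 describes the model. Section 3 states the concavity theorem. Section 4 applies it to ranking, regret and non-Gaussian data. Section 5 discusses the limits of the results. The proofs are in the appendix.

### 1.2 Notation

We write $[k]=\{1,\dots,k\}$, $\mathbf 1$ for the all-ones vector, and $J=\mathbf 1\mathbf 1^\top$. The letter $Z$ denotes a standard Gaussian vector of the appropriate dimension. The standard normal density and distribution function are $\varphi$ and $\Phi$. We write $K\succeq0$ and $K\succ0$ for positive semidefinite and positive definite matrices, and $P_W$ for the orthogonal projection onto the column space of $W$.

## 2 Ranking Model and Designs

The problem has three ingredients.

- **Design.** We observe
$$Y=X\theta+W\beta+\sigma Z .$$
Here $\theta\in\mathbb R^k$ holds the scores and $\beta$ holds nuisance parameters such as block effects. The design $d=(X,W)$ is fixed in advance. We assume that $X\mathbf 1$ lies in the column space of $W$, so that only score differences are estimable. The information matrix and the average information are
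$$C=X^\top(I-P_W)X,\qquad \lambda(C)=\frac{\operatorname{tr}C}{k-1}.$$
The design is *balanced* if $C=\lambda(I-J/k)$ with $\lambda>0$.

- **Ranking goal.** Fix positive group sizes $k_1+\dots+k_s=k$ with $s\ge2$, and gaps $\delta_1,\dots,\delta_{s-1}>0$. Let $\Theta$ be the set of $\theta$ for which $[k]$ has an ordered partition $(G_1,\dots,G_s)$ with $|G_r|=k_r$ and
$$\theta_i-\theta_j\ge\delta_r\qquad\text{for all } i\in G_r,\ j\in G_{r+1},\ r<s .$$
This partition is unique, and the goal is to find it. The sizes $(1,k-1)$, $(t,k-t)$ and $(1,\dots,1)$ correspond to the best item, the top $t$ items and the complete ranking.

- **Criterion.** The value of a design is
$$\mathcal P(d)=\sup_{\text{rules}}\ \inf_{\theta\in\Theta,\ \beta}\ \mathbb P_{\theta,\beta}(\text{the partition is found}).$$
Rules may be randomized, and may depend on $d$, $\sigma$ and the gaps.

Let $\mathcal O\subset\Theta$ consist of the vectors that sum to zero, are constant on each group, and have gaps exactly $\delta_r$. It is a single orbit under permutations, with one member for each ordered partition. For any $\theta^\circ\in\mathcal O$, define
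$$\Psi(u)=\mathbb P\big(\text{sorting }\sqrt u\,\theta^\circ+Z\text{ gives the partition of }\theta^\circ\big),\qquad u\ge0 .$$
This is Bechhofer's probability of a correct ranking. It is strictly increasing in $u$.

## 3 Log-Concavity of the Minimax Success Probability

Let $c_1,\dots,c_N$ be vectors in a Euclidean space. We observe $c_m+Z$ and must guess $m$. The best guaranteed success probability depends only on the Gram matrix $K=(\langle c_m,c_l\rangle)_{m,l}$, so we may write
$$\mathcal S(K)=\sup_{\hat m}\ \min_{m\in[N]}\ \mathbb P_m(\hat m=m),$$
where the supremum includes randomized rules.

**Theorem 1.** *For every $N$, the function $\log\mathcal S$ is concave on the cone of positive semidefinite $N\times N$ matrices.*

Theorem 1 requires no symmetry and no condition on the signal strength. For a finite set of parameter values in a linear model, $K=(\theta^\top C\theta'/\sigma^2)_{\theta,\theta'}$ is linear in $C$. Maximizing the minimax identification probability over a convex set of information matrices is therefore a convex optimization problem.

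**Remark 1.** It matters that $\mathcal S$ is a minimax value. The Bayes success probability under the uniform prior is not log-concave, and it is not always maximized by balance.

To see this, consider selecting the best item from $n$ observations, where $2k$ divides $n$ and the gap is $2\sigma/\sqrt n$. Under the uniform prior on $\mathcal O$, spending the whole budget on two items succeeds with probability $2\Phi(1)/k>1.68/k$. Equal allocation shifts the best item by only $2/\sqrt k$ standard errors. By the Neyman–Pearson lemma, it succeeds with probability at most
$$\Phi\big(\Phi^{-1}(1/k)+2/\sqrt k\big)=(1+o(1))/k\qquad(k\to\infty).$$
The usual bound from the uniform prior therefore cannot prove the results below. The prior has to change with the design.

## 4 Optimal Designs

### 4.1 Probability of Correct Ranking

The next theorem answers question (b).

**Theorem 2.** *For every ranking goal and every design $d$ with information matrix $C$,*
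$$\mathcal P(d)\le\Psi\big(\lambda(C)/\sigma^2\big).$$
*If $d$ is balanced, equality holds and is attained by sorting the least squares estimates.*

Hence a balanced design of maximal trace is optimal in its class, simultaneously for all goals, gaps and noise levels. Neither the design nor its rule needs to know $\sigma$ or the gaps.

**Example 1 (One-way layout).** Item $i$ is observed $n_i$ times, with $\sum_in_i=n$. We may take $W=\mathbf 1$, since $\Theta$ is invariant under common shifts. Then
$$\lambda(C)=\frac{1}{k-1}\Big(n-\frac1n\sum_in_i^2\Big)=\frac nk-\frac{\sum_i(n_i-n/k)^2}{n(k-1)} .$$
If $k$ divides $n$, equal allocation is the unique optimal design, and its value is $\Psi(n/(k\sigma^2))$. Any other allocation loses at least the equivalent of $\sum_i(n_i-n/k)^2/(n(k-1))$ observations per item.

**Example 2 (Block designs and tournaments).** Consider $b$ blocks of size $M$ with unknown block effects, and let item $i$ appear $n_{ij}$ times in block $j$. Then
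$$\operatorname{tr}C=bM-\frac1M\sum_{i,j}n_{ij}^2\le b(M-1).$$
A balanced incomplete block design (BIBD) attains this trace and is balanced. Whenever one exists, it is minimax among all designs with $b$ blocks of size $M$. For $M=2$, the round robin is thus an optimal schedule of Gaussian paired comparisons.

The same argument applies to other symmetry groups. Consider $Y=X\theta+\sigma Z$ without nuisance parameters, where $\theta\in\mathbb R^k$ has exactly $t$ nonzero entries, $1\le t<k$, each of absolute value at least $\delta$.

**Proposition 1.** *If $\operatorname{tr}X^\top X\le nk$, the minimax probability of recovering $\operatorname{sign}(\theta)$ is at most*
$$\mathbb P\Big(\min_{j\le t}\big(\delta\sqrt n/\sigma+Z_j\big)>\max_{j>t}|Z_j|\Big).$$
*Equality holds if $X^\top X=nI$.*

### 4.2 Minimax Regret

For question (c), a rule selects one item $\hat\imath$ and no gap is assumed. Define
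$$\mathcal R(d)=\inf_{\hat\imath}\ \sup_{\theta\in\mathbb R^k,\ \beta}\ \mathbb E\big[\max_i\theta_i-\theta_{\hat\imath}\big],\qquad
r_k=\max_{t\ge0}\ t\Big(1-\int\Phi(z+t)^{k-1}\varphi(z)\,dz\Big).$$

**Theorem 3.** *Every design satisfies $\mathcal R(d)\ge r_k\,\sigma/\sqrt{\lambda(C)}$. If $d$ is balanced, equality holds and is attained by selecting the largest least squares estimate.*

In the one-way layout with $k$ dividing $n$, the minimax regret over all allocations and rules is therefore exactly $r_k\sigma\sqrt{k/n}$. Only equal allocation attains it.

### 4.3 Bounded Outcomes and Choice Data

We now fix $k$ and let $n\to\infty$. First consider the setting of Manski and Tetenov (2016), in which treatment $i$ yields independent outcomes from an arbitrary distribution on $[0,1]$. Let $\mathcal R_n$ be the minimax regret over all fixed allocations of $n$ subjects and all rules.

**Corollary 1.** *We have $\mathcal R_n=(r_k/2+o(1))\sqrt{k/n}$. Allocating $\lfloor n/k\rfloor$ subjects to each treatment attains this asymptotically.*

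Next consider $n$ independent choice trials. Each presents a set $S$ of $M$ items, $2\le M\le k$, and item $i\in S$ is chosen with probability $e^{\theta_i}/\sum_{j\in S}e^{\theta_j}$. The design is the list of sets, and $M=2$ gives the Bradley–Terry model. Let $\theta=h/\sqrt n$, where $h$ ranges over a bounded set $\mathcal H$ with $\mathcal O\subset\mathcal H\subset\Theta$.

**Corollary 2.** *For every sequence of fixed designs and rules,*
$$\limsup_{n\to\infty}\ \inf_{h\in\mathcal H}\ \mathbb P(\text{the partition is found})\le\Psi\Big(\frac{M-1}{M(k-1)}\Big).$$
*The bound is attained in the limit by repeating a BIBD, for instance the list of all $M$-subsets, and sorting the items by their numbers of wins.*

## 5 Conclusion and Discussion

Log-concavity brings the exact minimax probability of identification within the scope of convex design theory. As a result, balance is optimal for correct ranking and for regret at every sample size in the Gaussian model.

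The results have three limits. Firstly, the information matrix must be fixed in advance. Applying the two-item design of Remark 1 to a random pair shows that randomizing over unbalanced designs can do better, a phenomenon that Kiefer (1958) found for the power of tests. Sequential designs are not covered either. Secondly, if a class contains no balanced design of maximal trace, Theorems 2 and 3 give bounds but do not identify the optimum. Lastly, Corollaries 1 and 2 are asymptotic, and we do not know whether balance is exactly optimal for discrete outcomes.

## Appendix A. Proof of Theorem 1

Fix $\tau\in(0,1)$. For $y\in\mathbb R^N$, put
$$F(y)=\Big(\sum_me^{y_m/\tau}\Big)^{\tau},\qquad q_m(y)=\frac{e^{y_m/\tau}}{\sum_le^{y_l/\tau}} .$$
Then $e^{\max y}\le F(y)\le N^\tau e^{\max y}$ and $F(y+s\mathbf 1)=e^sF(y)$. Faà di Bruno's formula gives
$$\partial_{m_1}\cdots\partial_{m_r}F=\tau^{-r}F\sum_{\mathcal B}\tau(\tau-1)\cdots(\tau-|\mathcal B|+1)\prod_{B\in\mathcal B}q_B .\tag{1}$$
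The sum is over set partitions $\mathcal B$ of $[r]$. Here $q_B=q_m$ if all indices $m_i$ with $i\in B$ equal the same $m$, and $q_B=0$ otherwise.

In particular, each derivative of $F$ is bounded by a constant times $F$. The Hessian is
$$H=\nabla^2F=\tau^{-1}F\big[\operatorname{diag}(q)-(1-\tau)qq^\top\big].\tag{2}$$
It is positive definite, because $qq^\top\preceq\operatorname{diag}(q)$.

### A.1 A pointwise identity

For a symmetric matrix $E$, let $D_E=\sum_{m,l}E_{ml}\partial_m\partial_l$. At each point $y$, define a symmetric bilinear form on symmetric matrices by
$$R_y(E,E')=(\nabla D_EF)^\top H^{-1}(\nabla D_{E'}F)-D_ED_{E'}F .$$

**Lemma 1.** *The form $R_y$ is positive semidefinite. For fixed $E$, the function $\psi=H^{-1}\nabla D_EF$ is bounded on $\mathbb R^N$.*

*Proof.* Suppose first that $E'=\mathbf 1v^\top+v\mathbf 1^\top$ for a vector $v$. Since $\mathbf 1^\top\nabla F=F$, we have $D_{E'}F=2v^\top\nabla F$ and $\nabla D_{E'}F=2Hv$. Hence $R_y(E,E')=0$ for every $E$.

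Now fix $y$ and $E$. Take $v=Eq-\frac12(q^\top Eq)\mathbf 1$, and put $E^0=E-\mathbf 1v^\top-v\mathbf 1^\top$. Then $E^0q=0$ and $R_y(E,E)=R_y(E^0,E^0)$. Let $e$ be the vector of diagonal entries of $E^0$.

When (1) is contracted with $E^0$, every partition in which a contracted index forms a singleton contributes zero, because $E^0q=0$. At the point $y$, the remaining partitions give
$$\partial_jD_{E^0}F=\tau^{-2}F\big[q_je_j-(1-\tau)q_j\,q^\top e\big],$$
$$D_{E^0}^2F=\tau^{-3}F\Big[\sum_mq_me_m^2-(1-\tau)\Big((q^\top e)^2+2\sum_{m,l}q_mq_l(E^0_{ml})^2\Big)\Big].$$
By (2), the first identity says $\nabla D_{E^0}F=\tau^{-1}He$. Therefore
$$R_y(E,E)=\tau^{-2}e^\top He-D_{E^0}^2F=\frac{2(1-\tau)}{\tau^3}\,F\sum_{m,l}q_mq_l(E^0_{ml})^2\ge0 .$$
Finally, $\psi=\tau^{-1}e+2v$ is a polynomial in $q$, so it is bounded. ∎

### A.2 Gaussian averaging

For $K\succ0$, let $V(x,K)=\mathbb E\,F(x+G)$ with $G\sim N(0,K)$. Lemma 1 says that $H$ is log-concave in the sense of Nakano. The next lemma is the corresponding case of the matrix-valued Prékopa theorem. We give the $L^2$ argument of Raufi (2013) and Cordero-Erausquin (2019) in full.

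**Lemma 2.** *For all $x$, $K\succ0$ and symmetric $E$, there is $h\in\mathbb R^N$ such that $(D_E-h^\top\nabla)^2V(x,K)\le0$, where the derivatives act on $x$.*

*Proof.* Let $w$ be the density of $N(x,K)$. We work in the Hilbert space of functions $\mathbb R^N\to\mathbb R^N$ with inner product
$$[u,v]=\int u^\top Hv\,w\,dy .$$
It contains the constants and, by Lemma 1, the function $\psi$. Let $h$ be the orthogonal projection of $\psi$ onto the constants, and put $u=\psi-h$. Since $\nabla D_EF=H\psi$, completing the square gives
$$(D_E-h^\top\nabla)^2F=u^\top Hu-R_y(E,E).$$
It therefore suffices to prove
$$[u,u]\le\int R_y(E,E)\,w\,dy .\tag{3}$$

*Step 1: a Bochner inequality.* In this proof, subscripts $a,b$ on $H$, $f$, $\psi$ and $v$ denote partial derivatives. Put
$$\delta_a=\partial_a+H^{-1}H_a+\partial_a\log w .$$
Then $[\delta_av,v']=-[v,\partial_av']$ for smooth functions when one of them has compact support. The commutator is
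$$\partial_b\delta_a-\delta_a\partial_b=H^{-1}H_{ab}-H^{-1}H_bH^{-1}H_a-(K^{-1})_{ab}I .$$
For $f\in C_c^\infty(\mathbb R^N;\mathbb R^N)$, let $\mathcal Af=\sum_a\delta_af_a$. Two integrations by parts give
$$[\mathcal Af,\mathcal Af]=\sum_{a,b}[f_{ab},f_{ab}]+\sum_{a,b}(K^{-1})_{ab}[f_a,f_b]+\int\sum_{a,b}f_b^\top\big(H_bH^{-1}H_a-H_{ab}\big)f_a\,w\,dy .$$
The first two sums are nonnegative.

Let $E_f(y)$ be the symmetric part of the Jacobian of $f$. The derivative tensors of $F$ are fully symmetric. Hence, with $E_f$ frozen at $y$,
$$\sum_aH_af_a=\nabla D_{E_f}F,\qquad\sum_{a,b}f_b^\top H_{ab}f_a=D_{E_f}^2F .$$
It follows that
$$[\mathcal Af,\mathcal Af]\ge\int R_y(E_f,E_f)\,w\,dy .\tag{4}$$

*Step 2: duality.* Differentiating $H\psi=\nabla D_EF$ gives $H\psi_a=\nabla\partial_aD_EF-H_a\psi$. Thus
$$\sum_af_a^\top H\psi_a=D_{E_f}D_EF-(\nabla D_{E_f}F)^\top\psi=-R_y(E,E_f),$$
and so $[u,\mathcal Af]=\int R_y(E,E_f)\,w\,dy$. By Lemma 1 we may apply the Cauchy–Schwarz inequality to $R_y$. Together with (4), this gives
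$$[u,\mathcal Af]^2\le[\mathcal Af,\mathcal Af]\int R_y(E,E)\,w\,dy .\tag{5}$$

*Step 3: density.* Suppose that $v$ is orthogonal to every $\mathcal Af$. Then $\sum_a\partial_a(wHv_a)=0$ in the sense of distributions. After multiplication by $(wH)^{-1}$, this system has smooth coefficients and principal part $\Delta v$. By elliptic regularity, $v$ is smooth.

Testing the equation against $\chi^2v$, for a scalar $\chi\in C_c^\infty$, and using Cauchy–Schwarz gives
$$\int\chi^2\sum_av_a^\top Hv_a\,w\,dy\le4\,\|\nabla\chi\|_\infty^2\,[v,v].$$
Letting $\chi\uparrow1$ with $\|\nabla\chi\|_\infty\to0$ shows that $v$ is constant.

Since $u$ is orthogonal to the constants, it is a limit of functions $\mathcal Af$. Passing to this limit in (5) proves (3). ∎

### A.3 Completion of the proof

Let $\mu$ be a probability vector on $[N]$ with positive entries, and define
$$A_\tau(\mu,K)=\inf_x\big\{\log V(x,K)-\mu^\top x\big\}.$$
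The expression in braces is invariant under $x\mapsto x+s\mathbf 1$. By Jensen's inequality it is at least $\max_mx_m-\mu^\top x$, which is coercive on $\mathbf 1^\perp$. So the infimum is attained.

*Concavity of $A_\tau$.* The heat equation gives $\partial_sV(x,K+2sE)=D_EV$. By (1), $|D_EV|/V$ is bounded uniformly in $x$ and $K$. Hence $a(s)=A_\tau(\mu,K+2sE)$ is continuous on the interval where $K+2sE\succ0$.

Fix $s_0$ in this interval. Let $x$ be a minimizer at $K+2s_0E$, and take $h$ from Lemma 2 at that point. Put
$$x(s)=x-(s-s_0)h,\qquad \nu(s)=V\big(x(s),K+2sE\big),\qquad g(s)=\log \nu(s)-\mu^\top x(s).$$
Then $g\ge a$, with equality at $s_0$. Moreover,
$$g''(s_0)\le\frac{\nu''(s_0)}{\nu(s_0)}=\frac{(D_E-h^\top\nabla)^2V}{V}\le0 .$$
If $a$ were not concave, then for some $\varepsilon>0$ and some affine $\ell$, the function $a(s)-\varepsilon s^2-\ell(s)$ would have an interior local minimum $s_0$. The function $g$ attached to that point would satisfy $g''(s_0)\ge2\varepsilon$, a contradiction. So $A_\tau(\mu,\cdot)$ is concave on $K\succ0$.

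Let $A_0$ be defined in the same way, with $e^{\max y}$ in place of $F(y)$. Since $|A_\tau-A_0|\le\tau\log N$, the function $A_0(\mu,\cdot)$ is also concave.

*Reduction of $\mathcal S$ to $A_0$.* Under $N(0,I)$, the likelihood ratios of the $N$ hypotheses have the joint law of $(e^{G_m-K_{mm}/2})_m$. The achievable vectors of success probabilities form a bounded convex set. The minimax theorem therefore gives
$$\mathcal S(K)=\inf_\pi\ \mathbb E\max_m\pi_me^{G_m-K_{mm}/2},\tag{6}$$
where $\pi$ ranges over positive probability vectors. Write $\pi_m=e^{b_m}/\sum_le^{b_l}$, and use
$$-\log\sum_me^{b_m}=\min_\mu\Big\{\sum_m\mu_m\log\mu_m-\mu^\top b\Big\}.$$
Exchanging the two infima and substituting $x_m=b_m-K_{mm}/2$, we obtain
$$\log\mathcal S(K)=\inf_\mu\Big\{\sum_m\mu_m\log\mu_m-\frac12\sum_m\mu_mK_{mm}+A_0(\mu,K)\Big\}.$$
This is an infimum of concave functions, so it is concave on $K\succ0$.

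Finally, take the $c_m$ to be the columns of $K^{1/2}$. The laws $N(c_m,I)$ are then continuous in $K$ in total variation. Thus $\mathcal S$ is continuous on $K\succeq0$. Since $\mathcal S\ge1/N$, concavity of $\log\mathcal S$ extends to the closed cone. ∎

## Appendix B. Proofs for Section 4

### B.1 Proofs of Theorem 2 and Proposition 1

For a $k\times k$ matrix $C\succeq0$, put $K_C=(\theta^\top C\theta')_{\theta,\theta'\in\mathcal O}$.

**Lemma 3.** *If $C\mathbf 1=0$, then $\mathcal S(K_C)\le\Psi(\lambda(C))$.*

*Proof.* Replacing $C$ by $\Pi^\top C\Pi$, for a permutation matrix $\Pi$, only relabels the hypotheses. The average of these $k!$ matrices is $\bar C=\lambda(I-J/k)$, where $\lambda=\lambda(C)$. Theorem 1 gives $\mathcal S(K_C)\le\mathcal S(K_{\bar C})$.

The matrix $K_{\bar C}$ is the Gram matrix of the vectors $\sqrt\lambda\,\theta$, $\theta\in\mathcal O$. Their minimax success probability is at most the Bayes success probability under the uniform prior. All these vectors have the same norm, so a Bayes rule maximizes $\langle\theta,y\rangle$ over $\mathcal O$. By the rearrangement inequality, it sorts $y$. Its success probability is $\Psi(\lambda)$. ∎

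*Proof of Theorem 2.* Restrict the parameters to $\theta\in\mathcal O$, with $\beta$ chosen so that $W\beta=-P_WX\theta$. The means of $Y/\sigma$ are then $(I-P_W)X\theta/\sigma$, with Gram matrix $K_{C/\sigma^2}$. Finding the partition is the same as identifying $\theta$. Lemma 3 gives the upper bound.

If $d$ is balanced, the differences of the least squares estimates have the same joint law as the differences of $\theta+\sigma\lambda^{-1/2}Z$, whatever $\beta$ is. Sorting is correct exactly when
$$Z_j-Z_i<\sqrt\lambda\,(\theta_i-\theta_j)/\sigma\qquad\text{for all } i\in G_r,\ j\in G_{r+1},\ r<s .$$
Replacing each $\theta_i-\theta_j$ by $\delta_r$ shrinks this event to one of probability $\Psi(\lambda/\sigma^2)$. ∎

*Proof of Proposition 1.* Restrict to the vectors with $t$ entries equal to $\pm\delta$ and the rest zero. They form an orbit under signed permutations. The average of $X^\top X$ over this group is $n'I$, where $n'=\operatorname{tr}X^\top X/k\le n$. By Theorem 1, replacing $X^\top X$ by $n'I$ cannot decrease $\mathcal S$.

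For $n'I$, the Bayes rule under the uniform prior keeps the $t$ coordinates of largest absolute value, with their signs. Its success probability is the stated expression with $n'$ in place of $n$, and this increases with $n'$. If $X^\top X=nI$, the success event of the same rule only grows when the nonzero $|\theta_j|$ increase. This gives equality. ∎

### B.2 Proof of Theorem 3

The worst case for the balanced design is the configuration considered by Somerville (1954). We include a proof.

**Lemma 4.** *For every $\theta\in\mathbb R^k$, selecting the largest coordinate of $\theta+Z$ has regret at most $r_k$.*

*Proof.* We use induction on $k$, noting that $r_1=0$ and $r_k$ is nondecreasing. Write $\theta_j=-\Delta_j$, with $\Delta_1=0$ and $\Delta_j\ge0$. The regret is $\varrho(\Delta)=\sum_j\Delta_j\pi_j$, where $\pi_j$ is the probability of selecting $j$.

Since $\pi_j\le\Phi(-\Delta_j/\sqrt2)$ for $j\ge2$, the function $\varrho$ extends continuously to $[0,\infty]^{k-1}$ by deleting items with infinite gap. If a maximizer has an infinite coordinate, the induction hypothesis applies. So consider a finite maximizer.

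Put $\rho=\varphi/\Phi$ and $Q(z)=\prod_m\Phi(z+\Delta_m)$. Then
$$\pi_j=\int\rho(z+\Delta_j)Q(z)\,dz,\qquad
L_{jl}:=\frac{\partial\pi_l}{\partial\Delta_j}=\int\rho(z+\Delta_j)\rho(z+\Delta_l)Q(z)\,dz\quad(l\ne j).$$
Using $\sum_l\pi_l=1$, we get
$$\frac{\partial\varrho}{\partial\Delta_j}=\pi_j-\sum_{l\ne j}L_{jl}(\Delta_j-\Delta_l),\qquad j\ge2 .$$
This is positive when $\Delta_j=0$. So the maximizer is interior, and all these derivatives vanish. Let $\Delta_a$ be the largest and $\Delta_b$ the smallest of $\Delta_2,\dots,\Delta_k$. Then
$$\pi_a\ge\Delta_aL_{a1},\qquad\pi_b\le\Delta_bL_{b1}.$$

The function $\rho$ is decreasing. It is also log-concave, since $(\log\rho)''(z)=-\operatorname{Var}(Z_1\mid Z_1<z)$. Hence $\rho(z+\Delta_a)/\rho(z+\Delta_b)$ is nonincreasing in $z$. The ratio $L_{j1}/\pi_j$ is the mean of $\rho(z)$ under the density proportional to $\rho(z+\Delta_j)Q(z)$. Chebyshev's association inequality therefore gives the middle inequality in
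$$\frac1{\Delta_a}\ge\frac{L_{a1}}{\pi_a}\ge\frac{L_{b1}}{\pi_b}\ge\frac1{\Delta_b}.$$
So $\Delta_2=\dots=\Delta_k$, and $\varrho\le r_k$ by the definition of $r_k$. ∎

*Proof of Theorem 3.* Take the goal $(1,k-1)$ with gap $\delta$. On $\mathcal O$, the regret is $\delta$ times the error probability. The proof of Theorem 2 shows that every rule has, at some member of $\mathcal O$ and some $\beta$, regret at least
$$\delta\Big(1-\int\Phi\big(z+\delta\sqrt{\lambda(C)}/\sigma\big)^{k-1}\varphi(z)\,dz\Big).$$
Taking the supremum over $\delta$ gives the lower bound. For a balanced design, Lemma 4 and rescaling give the matching upper bound. ∎

### B.3 Proofs of Corollaries 1 and 2

Both proofs use a standard limit argument. Consider $n$ independent observations, each drawn from one of finitely many smooth families of positive distributions on finite sets, indexed by $\theta$ near $0$. Pass to a subsequence along which the average Fisher information at $0$ converges to a matrix $\mathcal I$.

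Let $\Lambda_h$ be the likelihood ratio of $\theta=h/\sqrt n$ to $\theta=0$, for $h\in\mathcal O$. By Taylor expansion and the central limit theorem, under $\theta=0$ the vector $(\Lambda_h)_h$ converges in law to the Gaussian likelihood ratios in (6), with $K=K_{\mathcal I}$. It is bounded in $L^2$, because each of its $n$ factors has second moment $1+O(1/n)$. For every prior $\pi$, the worst-case success probability of any rule is at most $\mathbb E\max_h\pi_h\Lambda_h$. Hence (6) gives
$$\limsup_n\ \min_{h\in\mathcal O}\ \mathbb P_{h/\sqrt n}(h\text{ is identified})\le\mathcal S(K_{\mathcal I}).\tag{7}$$

*Proof of Corollary 1.* Take Bernoulli outcomes with means $\frac12+\theta_i$, and the goal $(1,k-1)$ with gap $\delta$. Then $\mathcal I=4\operatorname{diag}(\omega)$, where $\omega$ is the limiting vector of allocation proportions. The members of $\mathcal O$ sum to zero, so we may replace $\mathcal I$ by $C=(I-J/k)\,\mathcal I\,(I-J/k)$. This matrix has $\lambda(C)=4/k$. Applying (7) and Lemma 3, and optimizing over $\delta$, gives $\liminf\sqrt n\,\mathcal R_n\ge r_k\sqrt k/2$.

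For the upper bound, give each treatment $m=\lfloor n/k\rfloor$ subjects. Following Schlag (2006), replace each outcome $y$ by an independent Bernoulli$(y)$ variable, and select a treatment with the most successes. Take any sequence of mean vectors. Pass to a subsequence along which the largest mean tends to some $p$, and each gap $g_j$ to the largest mean satisfies $\sqrt m\,g_j\to\Delta_j\in[0,\infty]$.

By Hoeffding's inequality, treatment $j$ is selected with probability at most $e^{-mg_j^2}$. So the treatments with $\Delta_j=\infty$ contribute $o(m^{-1/2})$ to the regret. For the others, the estimation errors multiplied by $\sqrt m$ converge to independent $N(0,p(1-p))$ variables. If $0<p<1$, Lemma 4 bounds the limit of $\sqrt m$ times the regret by $\sqrt{p(1-p)}\,r_k\le r_k/2$. If $p\in\{0,1\}$, that limit is zero. ∎

*Proof of Corollary 2.* A trial on the set $S$ has Fisher information $M^{-1}\operatorname{diag}(\mathbf 1_S)-M^{-2}\mathbf 1_S\mathbf 1_S^\top$ at $\theta=0$. This matrix annihilates $\mathbf 1$ and has trace $1-1/M$. So for every design,
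$$\lambda(\mathcal I)=\lambda:=\frac{M-1}{M(k-1)} .$$
The bound follows from (7) and Lemma 3.

For a repeated BIBD, $\mathcal I=\lambda(I-J/k)$, and all items have the same expected number of wins at $\theta=0$, up to $O(1)$. Let $h_n\in\mathcal H$. Along a subsequence, $h_n\to h$, and $h\in\Theta$ because $\Theta$ is closed. Center the win counts at their means under $\theta=0$ and divide by $\sqrt n$. Under $\theta=h_n/\sqrt n$, the resulting vector converges in law to $N(\mathcal Ih,\mathcal I)$. Its differences therefore converge to those of $\lambda(h+\lambda^{-1/2}Z)$. As in the proof of Theorem 2, sorting is correct with limiting probability at least $\Psi(\lambda)$. ∎
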